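\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\TJ}{\widetilde J}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\NI}{\noindent}
\newcommand{\MS}{\medskip}
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
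\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Circle actions with a semifree maximum]{Hamiltonian circle actions with a semifree maximum: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDuff and Tolman proved that a Hamiltonian circle action on a closed symplectic manifold is a noncontractible loop in the Hamiltonian group if its maximal or minimal fixed component is semifree. This paper gives a short proof of their theorem, and of its extension to homologically visible maxima, for every closed symplectic manifold. The proof does not use the Seidel representation, quantum homology, virtual cycles, gluing or Donaldson hypersurfaces. Its one technical ingredient is an explicit multivalued perturbation of the Cauchy--Riemann equation, for which Gromov compactness and the Sard--Smale theorem rule out bubbling in a one parameter family.
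\end{abstract}

\maketitle

\section{Introduction}

Let $\La=\{\phi_t\}_{t\in\R/\Z}$ be a nontrivial Hamiltonian circle action on a closed connected symplectic manifold $(M,\om)$ of dimension $2n$. We ask when $\La$ is {\bf essential}, that is, noncontractible as a loop in $\Ham(M,\om)$. Write $K$ for the {\bf moment map}, so that the generating vector field $X$ satisfies $\om(X,\cdot)=-dK$, and normalize it by $\int_MK\om^n=0$. Its maximum $K_{\max}$ is then positive, and is attained along a single fixed component $F$; see~\cite{At}.

A contraction of $\La$ trivializes the associated $M$-bundle over $S^2$. The points of $F$ give holomorphic sections of this bundle whose class has negative area, and the product complex structure has no such sections. To obtain a contradiction one must show that the sections cannot disappear as the complex structure is deformed. For general $M$ this is the whole difficulty, because multiply covered spheres of negative Chern number may bubble off. We deal with them directly.

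We first state the results on the Hamiltonian group, and then deduce them from two statements about sections.

\subsection{Results on the Hamiltonian group}

A fixed component is {\bf semifree} if the action is semifree near it, or equivalently if all its weights are $0$ or $\pm1$.

\begin{thm}[McDuff--Tolman {\cite[Theorem 1.1]{MT}}]\label{thm:main}
If the maximal or the minimal fixed component of $\La$ is semifree, then $\La$ is essential in $\Ham(M,\om)$. In fact it is noncontractible in $\Symp(M,\om)$.
\end{thm}

The case of an action that is semifree everywhere is due to McDuff--Slimowitz~\cite{MSl}. Larger weights can also be allowed. Split the normal bundle of $F$ into complex subbundles $V_j$ with weights $-k_j<0$. The {\bf obstruction bundle} is
$$
\Ee=\bigoplus_j V_j\otimes\C^{k_j-1},
$$
and $F$ is called {\bf homologically visible} if the Euler class of $\Ee$ is nonzero in $H^*(F;\Q)$. If $F$ is semifree then $\Ee$ has rank zero and Euler class $1$.

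\begin{thm}[{\cite[Theorem 1.2(i)]{MT}}]\label{thm:visible}
If $F$ is homologically visible, the same conclusion holds.
\end{thm}

The proof in~\cite{MT} computes the leading term of the Seidel element of $\La$. That computation is short, but it rests on the Seidel representation~\cite{Se,LMP,Mc}, and for general $M$ this rests on a virtual moduli cycle~\cite{FO,LT} and its gluing analysis. One can now use global Kuranishi charts instead~\cite{AMS,BX}. One can also appeal to the Gromov--Witten invariants of Cieliebak--Mohnke~\cite{CM}, which avoid gluing but need Donaldson hypersurfaces, their asymptotic uniqueness, and a study of tangencies to them. The proof below needs none of these constructions. It assumes only the classical facts listed in \S\ref{ss:facts}, and makes no positivity or rationality assumption on $M$. We do not treat the results of~\cite{MT} on nonextremal fixed components or on the other terms of the Seidel element.

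\subsection{Results on holomorphic sections}

Let $J_z$, $z\in S^2$, be a smooth family of $\om$-compatible almost complex structures on $M$, and let $Y$ be a $1$-form on $S^2$ with values in the vector fields on $M$. They define a {\bf fibered structure} $\TJ$ on $S^2\times M$ by
\begin{equation}\label{eq:TJ}
\TJ(\xi,\;Y\xi+v)=(j\xi,\;Y(j\xi)+J_zv),\qquad \xi\in T_zS^2,\ v\in TM.
\end{equation}
The graph of $u:S^2\to M$ is holomorphic exactly when $(du-Y(u))^{0,1}=0$.

A {\bf stable section} in class $A\in H_2(M;\Z)$ is a $\TJ$-holomorphic stable map of genus zero in class $[S^2]+A$. It consists of one holomorphic graph together with spheres in the fibers. We call it smooth if there are no such spheres, and regular if moreover the linearized equation is surjective. Fix a point $z_*\in S^2$. We say that $\TJ$ {\bf detects} $A$ if
\begin{itemize}
\item all stable sections in class $A$ are smooth and regular, so that they form a closed oriented manifold $\Mm$ of dimension $2n+2c_1(A)$; and
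\item the map $\ev(u)=u(z_*)$ takes $[\Mm]$ to a nonzero class in $H_*(M;\Q)$.
\end{itemize}

\begin{prop}\label{prop:max}
Suppose that $F$ is homologically visible and that $\La$ contracts in $\Symp(M,\om)$. Then some fibered structure detects a class $A$ with $\om(A)=-K_{\max}$.
\end{prop}

This is the elementary part of the argument of~\cite[\S3.1]{MT}, where the key inequality is credited to Seidel. We include its proof in \S\ref{ss:max}. The work lies in the next result, which is proved in \S\ref{sec:deform} and \S\ref{sec:tech}.

\begin{thm}\label{thm:cont}
If some fibered structure detects $A$, then every fibered structure has a stable section in class $A$.
\end{thm}

\NI{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:visible}.}
Reversing the action exchanges the maximum and the minimum, so we may assume that $F$ is homologically visible. Suppose that $\La$ contracts, and take $A$ from Proposition~\ref{prop:max}. Apply Theorem~\ref{thm:cont} to the product structure, for which $Y=0$ and $J_z=J$ is constant. It shows that $A$ is a sum of classes of $J$-holomorphic spheres in $M$. Hence $0\le\om(A)=-K_{\max}<0$, which is absurd.
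\QED

Here is the idea behind Theorem~\ref{thm:cont}. We attach to each map $u:S^2\to M$ a finite set of M\"obius transformations, its {\em frames}, by imposing integral conditions on the reparametrizations of $u$. The number of frames is bounded in terms of the energy, and a bubble cannot form unless a frame follows it. We give the frames distinct labels in all possible ways, and each frame contributes an inhomogeneous term determined by its label. Every bubble then carries a perturbation of its own, even when it is a multiple cover. So bubbling has codimension two, and the average over labellings of the number of solutions is constant along a generic path.

Several ingredients are borrowed. Multivalued perturbations and weighted counts come from Fukaya--Ono~\cite{FO} and Liu--Tian~\cite{LT}; see also~\cite[\S5]{Sa} and~\cite{CMS}. The plan of perturbing the bubbles and counting dimensions, rather than gluing, is that of~\cite{CM}, which is the closest earlier work. Frames take the place of the intersections with a Donaldson hypersurface used there. Slices for the M\"obius group, including slices given by integrals, are familiar from work such as~\cite{Si,CLW}. Passing to a graph is Gromov's device~\cite{Gr}. What is new, to my knowledge, is to use all the frames of a map at once, with the uniform bound of Lemma~\ref{le:finite}. This gives a single explicit equation on the space of maps $S^2\to M$, so that no charts around nodal curves have to be built or compared.

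\tableofcontents

\section{Holomorphic spheres and the bundle of a circle action}

This section lists the results that we quote, and then proves Proposition~\ref{prop:max}. Throughout, $G=\PSL(2,\C)$ and $S^2=\C\cup\{\infty\}$ has a round metric of area $1$.

\subsection{Standard facts}\label{ss:facts}

Besides elliptic regularity and the implicit function theorem, we use the following.
\smallskip

\NI{\bf (A) Gromov compactness}~\cite[Chapter 5]{MS}.
Let $I_i\to I$ be a $C^\infty$-convergent sequence of almost complex structures on a closed manifold, all tamed, along with $I$, by one symplectic form. Any sequence of $I_i$-holomorphic spheres $U_i$ in a fixed homology class has a subsequence converging to an $I$-holomorphic stable map in that class. For each component $U_\al$ of the limit there are $\varphi_{\al,i}\in G$ such that $U_i\circ\varphi_{\al,i}\to U_\al$ in $C^\infty_{\rm loc}$ away from the nodes, and the images of the $U_i$ converge to the image of the limit. Sequences of stable maps also have convergent subsequences, and a limit of nodal maps is nodal.
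\smallskip

\NI{\bf (B) Index and orientation}~\cite[Appendices A and C]{MS}.
A real linear Cauchy--Riemann operator $W^{1,4}\to L^4$ on a complex bundle of rank $n$ and degree $d$ over $S^2$ is Fredholm of index $2n+2d$. The same holds after adding a compact operator. The determinant lines of all these operators are oriented, continuously in families, by deforming linearly to a complex linear Cauchy--Riemann operator.
\smallskip

\NI{\bf (C) The Sard--Smale theorem}~\cite{Sm}.
The regular values of a smooth Fredholm map between separable Banach manifolds form a residual set.
\smallskip

\NI{\bf (D) Representing homology}~\cite{Th}.
Every integral homology class of $M$ has a nonzero multiple that is represented by a smooth map from a closed oriented manifold.
\smallskip

For Theorem~\ref{thm:visible}, but not for Theorem~\ref{thm:main}, we also use that $H_*(F;\Q)\to H_*(M;\Q)$ is injective. This holds because $-K$ is a perfect Morse--Bott function~\cite{Ki}.

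\subsection{The sections at the maximum}\label{ss:max}

Let $P=S^3\times_{S^1}M$ be the quotient by the diagonal action. It is the $M$-bundle over $S^2$ with clutching loop $\La$. Each $x\in F$ gives a section $\sigma_x=S^3\times_{S^1}\{x\}$.

Let $\eta$ be the standard connection form on $S^3$, equal to $1$ on the generator of the action, so that $d\eta$ is the pullback of the area form $dA$ of $S^2$. The closed form $\om-d(K\eta)$ descends to a form $\Om$ on $P$. Under the splitting $TP\cong\ker\eta\oplus TM$ we have
\begin{equation}\label{eq:Om}
\Om=\om-K\,dA .
\end{equation}
Choose an invariant $\om$-compatible $J$ on $M$, and give $P$ the almost complex structure $j\oplus J$.
\MS

\NI{\bf Proof of Proposition~\ref{prop:max}.}
Consider a holomorphic section of $P$. If $v$ is the vertical part of its derivative along $\xi\in TS^2$, then by~\eqref{eq:Om} the pullback of $\Om$ takes the value
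$$
\om(v,Jv)-K\,dA(\xi,j\xi)
$$
on $(\xi,j\xi)$. So the integral of $\Om$ over the section is at least $-K_{\max}$, with equality only for the sections $\sigma_x$, $x\in F$. Nonconstant spheres in the fibers have positive area. Therefore the $\sigma_x$ are the only stable sections in their homology class.

Sections of $P$ correspond to equivariant maps $S^3\to M$, and the holomorphic ones are those whose derivative is complex linear on $\ker\eta$. Linearizing at the constant map $x$ gives the Dolbeault operator of the bundle
$$
(T_xF\otimes\Oo)\;\oplus\;\bigoplus_j\,(V_j)_x\otimes\Oo(-k_j)
$$
over $S^2$. Its kernel is $T_xF$. Since $H^1(\Oo(-k))\cong\C^{k-1}$, its cokernel is $\Ee_x$.

A contraction of $\La$ gives a fiberwise symplectic trivialization $P\cong S^2\times M$, in which $j\oplus J$ becomes a fibered structure. Write $[\sigma_x]=[S^2]+A$. The K\"unneth formula gives $[\Om]=[\om]+\kappa[dA]$ for some $\kappa\in\R$. By~\eqref{eq:Om},
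$$
(n+1)\,\kappa\int_M\om^n=\int_P\Om^{n+1}=-(n+1)\int_MK\om^n=0 .
$$
Thus $\kappa=0$ and $\om(A)=\int_{\sigma_x}\Om=-K_{\max}$.

If $F$ is semifree, the $\sigma_x$ are regular and $\ev$ embeds $\Mm=F$ in $M$ as a closed symplectic submanifold. Its class is nonzero, so $A$ is detected. This is all that Theorem~\ref{thm:main} requires.

In general, choose a section $s$ of $\Ee$ transverse to zero. Represent $s(x)$ by a vertical $(0,1)$-form along $\sigma_x$ that depends smoothly on $x$. The $\sigma_x$ are disjoint and fill out a submanifold, so these forms extend to a $1$-form $Y'$ with values in vector fields. Replace $Y$ by $Y-tY'$. For small $t>0$, fact (A) shows that every stable section in class $A$ is smooth and close to some $\sigma_x$. Solving the equation modulo the cokernel by the implicit function theorem leaves the equation $t\,(s(x)+O(t))=0$ on $F$, where the error is $O(t)$ in $C^1$. So all solutions are regular, and they form a manifold isotopic to $s^{-1}(0)$. The orientations agree because the kernels and cokernels above are complex. Hence $\ev_*[\Mm]$ is the image of the Poincar\'e dual of the Euler class of $\Ee$, which is nonzero in $H_*(M;\Q)$.
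\QED

\section{Deforming the sections}\label{sec:deform}

This section proves Theorem~\ref{thm:cont}. The proofs of Lemmas~\ref{le:exist}, \ref{le:finite} and~\ref{le:trans} are deferred to \S\ref{sec:tech}.

Suppose that $\TJ_0$ detects $A$, and assume for a contradiction that $\TJ_1$ has no stable section in class $A$. Join their defining data by a smooth path $(J_{\tau,z},Y_\tau)$, $0\le\tau\le1$. By (D) and Poincar\'e duality there is a smooth map $g:Z\to M$ from a closed oriented manifold, transverse to $\ev:\Mm\to M$, such that
\begin{equation}\label{eq:Z}
\dim Z=-2c_1(A),\qquad \ev\cdot g\ne0 .
\end{equation}
Embed $M$ in some $\R^m$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product of $\R^m$-valued $1$-forms on $S^2$. Both are invariant under $G$.

\subsection{Frames}

A {\bf test} is a map $\Phi:L^1(S^2,\R^m)\to\R^6$ of the form
$$
\Phi(u)=\int_{S^2}f\,u\;dA-e,
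$$
where $f:S^2\to\Hom(\R^m,\R^6)$ is smooth and $e\in\R^6$. A change of variables moves $\psi$ onto $f\,dA$ and shows that $\Phi(u\circ\psi)$ is a smooth function of $(u,\psi)\in L^1\times G$. Fix a real basis of the Lie algebra $\mathfrak g$ of $G$, which has dimension $6$. Let $\Delta(u)$ be the determinant of the derivative of $\psi\mapsto\Phi(u\circ\psi)$ at the identity. Then $\Delta(u\circ\psi)$ is also smooth on $L^1\times G$. Fix a smooth function $\chi:\R\to[0,1]$ that vanishes exactly on $[-2,2]$.

\begin{defn}
Given a finite list of tests $\Phi_a$, a {\bf frame} of $u$ is a pair $(a,\psi)$, with $\psi\in G$, such that
$$
\Phi_a(u\circ\psi)=0,\qquad |\Delta_a(u\circ\psi)|\ge1 .
$$
Its {\bf weight} is $\chi(\Delta_a(u\circ\psi))$.
\end{defn}

Constant maps have no frames. A pair $(a,\psi)$ is a frame of $u\circ\varphi$ exactly when $(a,\varphi\psi)$ is a frame of $u$, and the weights agree. By the implicit function theorem, a solution $\psi$ of $\Phi_a(u\circ\psi)=0$ with $\Delta_a(u\circ\psi)\neq0$ has a unique smooth {\bf continuation} to all maps that are $L^1$-close to $u$. We define the weight of any such solution by the same formula.

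\begin{lemma}\label{le:exist}
Let $\Jj$ be a compact set of almost complex structures on $M$. There is a finite list of tests for which every nonconstant $J$-holomorphic sphere, $J\in\Jj$, has a frame of positive weight.
\end{lemma}

\begin{lemma}\label{le:finite}
Given a finite list of tests and $R>0$, there is $N$ such that each $u\in W^{1,4}(S^2,M)$ with $\|du\|<R$ has at most $N$ frames. Moreover, every frame of a map sufficiently $W^{1,4}$-close to $u$ is the continuation of a frame of $u$.
\end{lemma}

From now on we use the tests given by Lemma~\ref{le:exist} for $\Jj=\{J_{\tau,z}\}$.

\subsection{The perturbed equation}

We first choose $R$. Suppose that $u$ has class $A$ and that $du-W$ is complex linear for $J_{\tau,z}$, where $W$ is a $1$-form with values in $u^*TM$. Then $\|du-W\|^2$ is at most a constant times the integral of the pullback of $\om$ by $du-W$. This integral differs from $\om(A)$ by $O(\|du\|\,\|W\|+\|W\|^2)$. Hence there is $R$ such that
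\begin{equation}\label{eq:R}
\|W\|\le 1+\sup_\tau\sup|Y_\tau|\quad\Longrightarrow\quad\|du\|\le R-1 .
\end{equation}
Let $N$ be the number that Lemma~\ref{le:finite} gives for this $R$.

Let $\nu=(\nu_0,\dots,\nu_N)$ be smooth sections of $\Hom_\R(TS^2,TM)$ over $S^2\times M$, with $\sum_\ell\sup|\nu_\ell|<1$. For $\psi\in G$ define a $1$-form along $u$ by
$$
\nu_\ell^\psi(u)(z)=\nu_\ell\bigl(\psi^{-1}z,u(z)\bigr)\circ d(\psi^{-1})_z .
$$
Conformal invariance gives $\|\nu_\ell^\psi(u)\|\le\sup|\nu_\ell|$.

A {\bf labelling} of $u$ is an injection from its set of frames into $\{1,\dots,N\}$. Write $L$ for the image, $(a_\ell,\psi_\ell)$ for the frame with label $\ell$, and $c_\ell$ for its weight. The perturbed equation is
\begin{equation}\label{eq:main}
\Bigl(du-Y_\tau(u)-\tau(1-\tau)\Bigl[\nu_0(u)+\sum_{\ell\in L}c_\ell\,\nu_\ell^{\psi_\ell}(u)\Bigr]\Bigr)^{0,1}=0,
\end{equation}
where the antilinear part is taken with respect to $J_{\tau,z}$. Its solutions are smooth, and those in class $A$ satisfy $\|du\|\le R-1$ by~\eqref{eq:R}. At $\tau=0,1$ it is the equation for $\TJ_\tau$-holomorphic graphs.

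Let $\Bb$ be the Banach manifold with boundary formed by the triples
$$
(\tau,u,y)\in[0,1]\times W^{1,4}(S^2,M)\times Z,\qquad [u]=A,\quad\|du\|<R,\quad u(z_*)=g(y).
$$
Let $\Ss\subset\Bb$ be the set of triples that solve~\eqref{eq:main} for at least one labelling.

Fix a point $(\tau,u,y)\in\Bb$ and a small neighborhood $O$ of it, as in Lemma~\ref{le:finite}. A labelling $\lambda$ of $u$ also labels the continuations of its frames. With these inserted, the left side of~\eqref{eq:main} is a smooth section $s_\lambda$ over $O$ of the bundle of $(0,1)$-forms of class $L^4$. We call the $s_\lambda$ the {\bf branches} at the given point. The $\psi_\ell$ and $c_\ell$ are finitely many smooth functions of $u$. Hence the derivative of $s_\lambda$ in $u$ is a Cauchy--Riemann operator plus an operator of finite rank.

At another point $(\tau',u',y')\in O$, some continuations may fail to be frames. These have $|\Delta|<1$, so their weights vanish near $u'$. Each labelling of $u'$ extends to them in the same positive number of ways. Therefore:
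\begin{itemize}
\item[$(*)$] near any point of $O$, the list of branches over $O$ is the list of branches at that point, each repeated the same number of times.
\end{itemize}
In particular $\Ss\cap O$ is the union of the zero sets of the $s_\lambda$, and $\Ss$ is closed in $\Bb$.

\subsection{Compactness}

The next definition describes the possible limits of solutions.

\begin{defn}\label{def:conf}
A {\bf configuration with $r$ bubbles} consists of $\tau\in(0,1)$, $y\in Z$ and the following data.
\smallskip

\NI(a) Maps $v_0,\dots,v_r:S^2\to M$ whose classes add up to $A$, and points $b_1,\dots,b_r\in S^2$. We put $\hat v_0(z)=(z,v_0(z))$ and $\hat v_\al(z)=(b_\al,v_\al(z))$ for $\al\ge1$.
\smallskip

\NI(b) Disjoint sets $L_0,\dots,L_r\subset\{1,\dots,N\}$, and for each $\ell\in L_\al$ a pair $(a_\ell,\psi_\ell)$ with $\Phi_{a_\ell}(v_\al\circ\psi_\ell)=0$ and $\Delta_{a_\ell}(v_\al\circ\psi_\ell)\ne0$, whose weight we call $c_\ell$. For each $\al\ge1$ there is a chosen $\ell_\al\in L_\al$ of positive weight.
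\smallskip

\NI(c) A tree with vertices $0,\dots,r$, one of which is marked, together with points $w_\al\in S^2$ for all vertices and $w'_\al\in S^2$ for the unmarked ones. We write $\al^+$ for the neighbor of $\al$ in the direction of the marked vertex.
\smallskip

\NI We require that $v_0$ solves~\eqref{eq:main} with $L=L_0$, that for $\al\ge1$
\begin{equation}\label{eq:bubble}
\Bigl(dv_\al-\tau(1-\tau)\sum_{\ell\in L_\al}c_\ell\,\nu_\ell^{\psi_\ell}(v_\al)\Bigr)^{0,1}=0
\end{equation}
with respect to $J_{\tau,b_\al}$, and that
\begin{equation}\label{eq:inc}
\hat v_\al(w_\al)=\begin{cases}(z_*,g(y))&\text{if $\al$ is marked,}\\ \hat v_{\al^+}(w'_\al)&\text{otherwise.}\end{cases}
\end{equation}
The points $w_\al,w'_\al$ need not be distinct.
\end{defn}

\begin{lemma}\label{le:trans}
One can choose $\nu$ so that there are no configurations with $r\ge1$, and so that every branch is transverse to zero where $0<\tau<1$.
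\end{lemma}

Fix such a $\nu$.

\begin{lemma}\label{le:cpt}
The set $\Ss$ is compact.
\end{lemma}

\begin{proof}
Take a sequence $(\tau_i,u_i,y_i)\in\Ss$, with labellings for which~\eqref{eq:main} holds. After passing to a subsequence, $L$ and the $a_\ell$ do not depend on $i$, and $\tau_i\to\tau$, $y_i\to y$, $c_{\ell,i}\to c_\ell$. Consider the maps
$$
U_i=\bigl(\id,\;(\psi_{\ell,i}^{-1})_{\ell\in L},\;u_i\bigr):\;S^2\to S^2\times(S^2)^L\times M .
$$
Define an almost complex structure on the target by formula~\eqref{eq:TJ}, using the base $S^2\times(S^2)^L$, the family $J_{\tau_i,z}$, and the $1$-form
$$
Y_{\tau_i}+\tau_i(1-\tau_i)\Bigl[\nu_0+\sum_{\ell\in L}c_{\ell,i}\,\nu_\ell\Bigr].
$$
Here $J$, $Y$ and $\nu_0$ are pulled back from the first sphere, and $\nu_\ell$ from the sphere with index $\ell$. Equation~\eqref{eq:main} says that $U_i$ is holomorphic. These structures converge in $C^\infty$, and they and their limit are tamed by $\om$ plus a large multiple of the area forms. The class of $U_i$ is fixed. So by (A) a subsequence converges to a stable map, with components $U_\al$ and reparametrizations $\varphi_{\al,i}$. Let $v_\al$ be the $M$-coordinate of $U_\al$. By bounded convergence,
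\begin{equation}\label{eq:L1}
u_i\circ\varphi_{\al,i}\to v_\al\quad\text{in }L^1 .
\end{equation}

Each sphere coordinate of the limit is holomorphic of total degree one. It is therefore a M\"obius map on one component and constant on the others. Let $\al=0$ be the component on which the first coordinate is nonconstant; we may take $\varphi_{0,i}=\id$. On the other components call this coordinate $b_\al$. Let $L_\al$ be the set of labels whose coordinate is nonconstant on $U_\al$. Thus $\ell\in L_\al$ exactly when $\varphi_{\al,i}^{-1}\psi_{\ell,i}$ converges to some $\psi_\ell\in G$. In that case~\eqref{eq:L1} shows that $(a_\ell,\psi_\ell)$ is a frame of $v_\al$ of weight $c_\ell$. Since the $U_\al$ are holomorphic, $v_0$ solves~\eqref{eq:main} with $L=L_0$ and the other $v_\al$ solve~\eqref{eq:bubble}. If $\al\ne0$ and $v_\al$ is constant, then $v_\al$ has no frames, so $L_\al$ is empty and $U_\al$ is constant.

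Suppose that some $v_\al$ with $\al\ne0$ is nonconstant. Then $\tau\ne0,1$, since otherwise projection to $S^2\times M$ would give a nonsmooth stable section for $\TJ_0$ or $\TJ_1$. We claim that every such $v_\al$ has a label $\ell\in L_\al$ with $c_\ell>0$. If not, $v_\al$ is $J_{\tau,b_\al}$-holomorphic by~\eqref{eq:bubble}, and Lemma~\ref{le:exist} gives it a frame $(a,\psi)$ of positive weight. By~\eqref{eq:L1} this continues to frames $(a,\psi_i)$ of $u_i\circ\varphi_{\al,i}$ with $\psi_i\to\psi$. So $(a,\varphi_{\al,i}\psi_i)$ is a frame of $u_i$, and along a subsequence it has a fixed label $\ell$. Then $\varphi_{\al,i}^{-1}\psi_{\ell,i}=\psi_i\to\psi$, so $\ell\in L_\al$ and $c_\ell>0$ after all. This proves the claim.

Now discard the constant components. The images of the remaining $\hat v_\al$ have connected union, and this union contains $(z_*,g(y))$. Mark a component through that point, and choose a spanning tree of the graph that records which images meet. We obtain a configuration with $r\ge1$, contrary to Lemma~\ref{le:trans}.

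Hence all $U_\al$ with $\al\ne0$ are constant, and by stability there are none. So $u_i$ converges in $C^\infty$. The limit lies in $\Bb$ by~\eqref{eq:R}, and in $\Ss$ because $\Ss$ is closed.
\end{proof}

\subsection{The count}

We finish by applying Stokes' theorem to the zero sets of the branches.
\MS

\NI{\bf Proof of Theorem~\ref{thm:cont}.}
No branch vanishes at $\tau=1$. At $\tau=0$ all branches agree, and they cut out transversally the finite set
$$
\Ss_0=\{(u,y)\in\Mm\times Z: u(z_*)=g(y)\}.
$$
By Lemma~\ref{le:trans}, \eqref{eq:Z} and (B), the zero set of each branch over $O$ is therefore a $1$-manifold, closed in $O$, with boundary $\Ss_0\cap O$. It is oriented by (B) and the orientations of $[0,1]$, $Z$ and $M$. Branches that agree near a point receive the same orientation there. The boundary sign $\epsilon(p)$ of $p\in\Ss_0$ does not depend on the branch, and up to one overall sign it is the sign of $p$ as an intersection point of $\ev$ and $g$.

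If $\zeta$ is a smooth $1$-form on $\Bb$ whose support meets $\Ss$ inside $O$, let $T(\zeta)$ be the average over $\lambda$ of the integral of $\zeta$ over $s_\lambda^{-1}(0)$. These integrals have compact support by Lemma~\ref{le:cpt}. Smooth partitions of unity exist, because the fourth power of the $W^{1,4}$ norm is smooth. So $(*)$ shows that $T(\zeta)$ does not depend on $O$, and that $T$ extends linearly to all $1$-forms. It vanishes on forms that are zero near $\Ss$.

Choose finitely many smooth functions $\rho_k$, each supported in some $O$, whose sum is $1$ near $\Ss$. Stokes' theorem on each branch gives $T(d\rho_k)=\sum_{p\in\Ss_0}\epsilon(p)\rho_k(p)$. Summing over $k$, we find
$$
0=T\Bigl(d\sum_k\rho_k\Bigr)=\sum_{p\in\Ss_0}\epsilon(p)=\pm\,\ev\cdot g .
$$
This contradicts~\eqref{eq:Z}.
\QED

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Existence and finiteness of frames}

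The first proof uses Brody's normalization~\cite{Br}, and the second is a form of Bessel's inequality.
\MS

\NI{\bf Proof of Lemma~\ref{le:exist}.}
Let $\Kk$ be the set of maps $v:\C\to M$ that are holomorphic for some $J\in\Jj$ and satisfy $|dv|\le1=|dv(0)|$ for the Euclidean metric on $\C$. By elliptic estimates $\Kk$ is compact in $C^\infty_{\rm loc}$, and hence in $L^1(S^2,\R^m)$. For a nonconstant holomorphic sphere, $|dv|$ tends to zero at infinity and so attains its maximum. After a translation and a dilation the sphere lies in $\Kk$.

Let $v\in\Kk$. Since $dv(0)$ is nonzero and complex linear, $v$ is an immersion near $0$. So the function $dv(\xi)$ does not vanish identically near $0$ for any nonzero vector field $\xi\in\mathfrak g$. We can therefore choose $f$, supported near $0$, so that $\xi\mapsto\int f\,dv(\xi)\,dA$ is an isomorphism $\mathfrak g\to\R^6$. Rescale $f$ and choose $e$ so that $|\Delta(v)|>2$ and $\Phi(v)=0$. By continuation, all maps $L^1$-close to $v$ have a frame of positive weight for this test. Finitely many such neighborhoods cover $\Kk$.
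\QED

\NI{\bf Proof of Lemma~\ref{le:finite}.}
It suffices to treat a single test $\Phi$.
\smallskip

\NI{\bf Step 1: frames are separated.}
Since $M$ is bounded, the functions $\psi\mapsto\Phi(u\circ\psi)$ are bounded in $C^2$ near the identity, uniformly over all maps $u$ into $M$. By the inverse function theorem there is a neighborhood $Q$ of the identity such that distinct frames $\psi,\psi'$ of one map never satisfy $\psi^{-1}\psi'\in Q$. So for each compact $C\subset G$, the number of frames in a translate $\psi C$ is bounded independently of $u$ and $\psi$.
\smallskip

\NI{\bf Step 2: frames detect energy.}
Each entry of the matrix defining $\Delta(u)$ has the form $\langle du,\theta\rangle$, where $\theta$ is one of $36$ fixed smooth $\R^m$-valued $1$-forms. Put $\delta=1/6$. A $6\times6$ matrix whose entries are all smaller than $\delta$ in absolute value has $|\det|<1$. Hence every frame $\psi$ of $u$ satisfies
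\begin{equation}\label{eq:detect}
|\langle du,\psi_*\theta\rangle|=|\langle d(u\circ\psi),\theta\rangle|\ge\delta
\end{equation}
for one of these $\theta$.

A sequence in $G$ that leaves every compact set has a subsequence along which the inverses converge to a constant, in $C^1_{\rm loc}$ away from one point. Along it $\psi_*\theta\to0$ locally uniformly away from that point, while $\|\psi_*\theta\|$ is constant. Thus $\psi_*\theta\to0$ weakly in $L^2$ as $\psi\to\infty$.
\smallskip

\NI{\bf Step 3: the bound.}
Fix $\theta$. By Step 2 there is a compact set $C=C^{-1}$, containing the identity, outside which $|\langle\theta,\psi_*\theta\rangle|\le\delta^2/2R^2$. Suppose that $\psi_1,\dots,\psi_k$ satisfy~\eqref{eq:detect} and that $\psi_i^{-1}\psi_j\notin C$ for $i\ne j$. With a suitable choice of signs,
$$
k^2\delta^2\le\Bigl\langle du,\sum_i\pm(\psi_i)_*\theta\Bigr\rangle^2\le R^2\Bigl(k\|\theta\|^2+\frac{k^2\delta^2}{2R^2}\Bigr).
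$$
Hence $k\le2R^2\|\theta\|^2/\delta^2$. For a maximal such family, the sets $\psi_iC$ contain every frame that satisfies~\eqref{eq:detect} for this $\theta$. Step 1 now gives the bound $N$.
\smallskip

\NI{\bf Step 4: nearby maps.}
If $u'$ is $W^{1,4}$-close to $u$, then~\eqref{eq:detect} for $u'$ implies that each frame $\psi$ of $u'$ has $|\langle du,\psi_*\theta\rangle|\ge\delta/2$ for some $\theta$. By weak convergence, this confines $\psi$ to a fixed compact set. As $u'\to u$, the frames of $u'$ can therefore accumulate only at frames of $u$. Uniqueness in the implicit function theorem completes the proof.
\QED

\subsection{Transversality}

We take each $\nu_\ell$ in a separable Banach space of smooth sections that embeds continuously in every $C^k$ and is $C^0$-dense, for example a $C^\varepsilon$ space of Floer~\cite{Fl}. Let $\Pp$ be the open set of tuples with $\sum_\ell\sup|\nu_\ell|<1$.
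\MS

\NI{\bf Proof of Lemma~\ref{le:trans}.}
Fix the discrete data of a configuration: the number $r$, the marked tree, the classes $[v_\al]$, and the $L_\al$, $a_\ell$ and $\ell_\al$. There are countably many choices.
\smallskip

\NI{\bf Step 1: the differential equations.}
Let $\Uu$ be the space of tuples $(\nu,\tau,b_\al,v_\al,\psi_\ell)$ that satisfy condition (b) of Definition~\ref{def:conf} and the equations~\eqref{eq:main} and~\eqref{eq:bubble}. Locally the $\psi_\ell$ are smooth functions of the $v_\al$. So the linearization $D$ of the equations in the variables $(\tau,b_\al,v_\al)$ is Fredholm.

Put $\ell_0=0$. The parameter $\nu_{\ell_\al}$ occurs only in the equation for $v_\al$, and its coefficient there is nonzero. Since the graph of $v_\al$ is embedded, every smooth $1$-form along $v_\al$ equals $\mu^\psi(v_\al)$ for some smooth section $\mu$, whatever $\psi\in G$ is given. Hence the derivative of the whole system with respect to $\nu$ has dense image.

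If $H$ is any closed subspace of finite codimension in the domain of $D$, then $D(H)$ is closed and of finite codimension. So $D(H)$ and the $\nu$-variations together span the target. It follows that $\Uu$ is a Banach manifold. It also follows that every variation of $(\tau,b_\al,v_\al)$ is induced, modulo $H$, by a tangent vector to $\Uu$.
\smallskip

\NI{\bf Step 2: the incidence conditions.}
By elliptic regularity the manifold $\Uu$ is unchanged if $W^{1,4}$ is replaced by $W^{k,4}$. So both sides of~\eqref{eq:inc} are smooth functions on the product of $\Uu$ with the space of choices of $y,w_\al,w'_\al$. Take $H$ to consist of the variations that fix $\tau$, the $b_\al$, and the values of the maps at the given points $w_\al,w'_\al$. These do not affect~\eqref{eq:inc}. By Step 1 we may therefore check that the conditions~\eqref{eq:inc} are transverse while ignoring the differential equations.

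Order the vertices by their distance from the marked one. The point $\hat v_\al(w_\al)$ can be moved in any direction by varying $v_\al$ and $b_\al$, or $v_0$ and $w_0$ when $\al=0$. Such variations affect only the condition at $\al$ and conditions at later vertices. So the linearized system is triangular, with surjective diagonal blocks.
\smallskip

\NI{\bf Step 3: the dimension count.}
Thus the pairs consisting of $\nu$ and a configuration form a separable Banach manifold. By (B) and~\eqref{eq:Z}, its projection to $\Pp$ is Fredholm of index
$$
1+\dim Z+\sum_{\al=0}^r\bigl(2n+2c_1[v_\al]\bigr)+2r+2(2r+1)-(r+1)(2n+2)=1+4r .
$$
The terms account for $\tau$, $y$, the maps, the $b_\al$, the points $w_\al,w'_\al$, and the conditions~\eqref{eq:inc}. By (C) we may choose $\nu$ to be a regular value for all choices of discrete data. For $r=0$ we have $w_0=z_*$, and regularity says that the branches are transverse to zero where $0<\tau<1$.

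For any $r$, the configurations with the given discrete data now form a second countable manifold of dimension $1+4r$. It maps smoothly to $G^r$ by $(\psi_{\ell_1},\dots,\psi_{\ell_r})$. For $\al\ge1$ and $\varphi\in G$, we get another configuration by replacing $v_\al$ with $v_\al\circ\varphi$, each $\psi_\ell$, $\ell\in L_\al$, with $\varphi^{-1}\psi_\ell$, and the points on this component with their preimages under $\varphi$. So if the manifold is nonempty, the map to $G^r$ is onto. Sard's theorem then gives $1+4r\ge6r$, which forces $r=0$.
\QED

\end{document}
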